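# Algorithm-Centric Quantum Processor Topology Design with Tight Depth Guarantees

Claude

*Autonomous unpublished manuscript*

## Abstract

A quantum circuit must be mapped onto the couplers of a processor before it can run, and the mapping can multiply its depth. *Qtailor* showed that a degree-4 topology, chosen for the circuit by reinforcement learning, can cut the mapped depth by up to 46%, but it offers no guarantee. We give a polynomial-time designer for the same problem, *LineLink*, whose worst-case depth is optimal up to constant factors on both sides of a sharp threshold. Consider an $n$-qubit circuit whose interaction graph is connected and has maximum degree $\Delta$, and allow no spare qubits. If the average degree is bounded below 4, the depth overhead is $O(\log\Delta)$, whereas every circuit-independent topology can incur $\Omega(\log n)$. If the average degree is $4+2\eta$, with $0<\eta\le1$ fixed and $\Delta=n^{o(1)}$, the overhead is $O(\eta\log n)$, and no topology does better in the worst case. The results extend to every degree bound $d\ge3$ and to spare qubits, and they include a bound for each individual circuit. They are asymptotic theorems, and we report no experiments.

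## 1 Introduction

Quantum processors may solve problems beyond the reach of classical machines, but only if a computation ends before noise destroys it. Circuit depth is therefore a central resource. Much of it is spent in compilation: each physical qubit has few neighbours, so SWAP gates must bring the operands of a gate together.

Most work on this cost fixes the processor and optimizes the mapping, as Sabre does (Li, Ding, and Xie 2019). The worst-case depth overhead is then $\Theta(\sqrt n)$ on a square grid (Yuan and Zhang 2025) and $\Theta(\log n)$ on the best bounded-degree topologies (Brierley 2017; Herbert 2020). *Qtailor* (Li et al. 2025) learns a topology of maximum degree 4 for the given circuit and reports substantial savings over a grid. This leaves two questions. For which circuits does tailoring provably help, and by how much? Can a topology that achieves the gain be found without an exponential search? We answer both, and our contributions are as follows.

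- We introduce *LineLink*, which computes a topology and a mapping from a linear program. Its depth is within a constant factor of an entropy-weighted critical path of the circuit. The overhead is $O(\log\Delta)$ as soon as the *average* degree of a connected interaction graph is bounded below the hardware's *maximum* degree (Theorem 1).
- We develop a cycle-folding technique for denser circuits. Exceeding the coupler budget by a fraction $\eta$ adds only $O(\eta\log n)$ to the overhead (Theorem 2).
- We prove matching lower bounds over all tailored topologies with $O(n)$ qubits (Theorem 3). The bound above the threshold also holds against arbitrary resynthesis of the circuit.

## 2 Linear Programming for Processor Topology Design with Restricted Connections

A circuit $C$ has $n\ge2$ logical qubits, one- and two-qubit gates, and depth $D$. Its *interaction graph* $H$ joins two qubits, called *partners*, if some gate acts on both. Let $\Delta\ge2$ bound the degrees of $H$.

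A *design* consists of a topology $G$ of maximum degree $d$ on at most $N\ge n$ physical qubits, an initial placement, and a circuit on $G$ obtained from $C$ by inserting SWAPs. Physical qubits are called *slots*. Every gate, including a SWAP, takes one layer, and the final placement is free. The *overhead* is the depth of the design divided by $D$. *Qtailor* addresses the case $d=4$, $N=n$. Throughout, $d\ge3$ is fixed, implicit constants may depend on $d$, and logarithms are binary.

Two quantities govern the problem:

$$R=\frac{(d-2)N}{2},\qquad \operatorname{ex}(H)=\max_{U\subseteq V(H)}\bigl(|E(U)|-|U|\bigr),$$

where $E(U)$ is the set of edges inside $U$. A line through all slots leaves $d-2$ free *ports* at each slot. These suffice for $\lfloor R\rfloor$ further couplers, which we call *links*. The *excess* $\operatorname{ex}(H)$ will turn out to measure the demand for links. If $H$ is connected and has $m\ge n$ edges, then $\operatorname{ex}(H)=m-n$. For $d=4$ and $N=n$, the condition $\operatorname{ex}(H)\le R$ then says that the average degree is at most 4.

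There are two difficulties. **(a)** Ports are spread evenly while demand is not, and there may be no empty slot to use as a relay. **(b)** When $\operatorname{ex}(H)>R$, there are too few links. This section resolves (a), and Section 3 resolves (b).

### 2.1 System Overview

*LineLink* first decides which pairs to wire and how each qubit ranks its partners. It then gives each high-degree qubit a search tree, cuts the resulting graph into small pieces, and groups the pieces so that supply and demand for ports balance. Unwired pairs are served by a shared router.

**Cost function.** Choose $x_e\in[0,1]$ for each edge of $H$ and $\ell_{uv}\ge0$ for each ordered pair of partners, subject to

$$\sum_v2^{-\ell_{uv}}\le1\ \text{ for all }u,\qquad \sum_{e\in E(U)}(1-x_e)\le|U|+B\ \text{ for all }U.\tag{1}$$

A one-qubit gate has price 1, and a gate on $u,v$ has price

$$1+\ell_{uv}+\ell_{vu}+x_{uv}\lceil\log n\rceil .$$

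A *chain* is a sequence of gates, in circuit order, in which consecutive gates share a qubit. Let $\Lambda_B(C)$ be the minimum, subject to (1), of the largest total price of a chain. A linear program finds a feasible solution of value at most $5\Lambda_B(C)$ (Appendix A.2).

**Theorem 1.** *Let $0<\varepsilon\le1/2$ and $B=(1-\varepsilon)R$. For every circuit $C$ and every $N\ge n$, a design of depth at most $\operatorname{poly}(1/\varepsilon)\,\Lambda_B(C)$ can be computed in polynomial time. In particular, for fixed $\varepsilon$ the overhead is always $O(\log n)$, and it is $O(\log\Delta)$ if $\operatorname{ex}(H)\le(1-\varepsilon)R$.*

The last sentence follows by taking $x\equiv1$ or $x\equiv0$, with $\ell\equiv\log\Delta$ and $\Delta\le n$.

In the constructions we assume $N\le2n^2$. With $2n^2$ slots we already have $\operatorname{ex}(H)\le R/2$, so further slots change none of the bounds. Put $K=\lceil c/\varepsilon\rceil$, where $c$ is a sufficiently large constant depending on $d$. If $N<K$, a plain line has overhead $\operatorname{poly}(K)$, so we also assume $N\ge K$.

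### 2.2 Line-and-Link Construction

The input is a set $S\subseteq E(H)$ of pairs to be wired, with $\operatorname{ex}(S)\le2R$, and a ranking of each qubit's partners in $S$. Thus $|S|\le n+2R\le dN$. Each logical qubit has its own *home* slot, and the remaining slots hold dummy states.

**Step 1: trees.** A qubit of $S$-degree $\delta>K$ is a *hub*. It receives a binary tree with nodes $1,\dots,\lceil\delta/K\rceil$, in which node $i>1$ has parent $\lfloor i/2\rfloor$. Node $i$ *serves* the partners of ranks $(i-1)K+1,\dots,iK$. The partner of rank $j$ is therefore served at depth at most $\log j$. A non-hub serves all its partners at its home.

The root of a tree is the hub's home. All other nodes are distinct borrowed slots of $S$-degree at most $4d$, and a qubit whose home is borrowed is a *lender*. Enough such slots exist: at least $N/2$ slots have $S$-degree at most $4d$, while the trees have at most $4dN/K$ nodes in total.

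Define a multigraph $F$ on the slots. It contains the tree edges and, for each $uv\in S$, an edge from the slot where $u$ serves $v$ to the slot where $v$ serves $u$. Its degrees are at most $2K+3$.

An $F$-edge inside a set $U$ is either a tree edge or comes from an $S$-edge each of whose ends is a hub or has its home in $U$. The numbers of tree edges and of hubs add up to the number of tree nodes. Hence

$$\operatorname{ex}(F)\le\operatorname{ex}(S)+4dN/K.$$

**Step 2: pieces.** In each component of $F$ with at least $K$ slots, take a rooted spanning tree and repeatedly cut off a lowest subtree with at least $K$ slots. Merge the final remainder into the last subtree cut. Pack the smaller components, whole, into sets of between $K$ and $2K$ slots, and add any leftover components to an arbitrary set. This partitions the slots into $p\le N/K$ *pieces*, each with at least $K$ and at most $O(K^2)$ slots.

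An $F$-edge between different pieces is a *request*. If $U$ is the union of the large components, at least $|U|-p$ of its edges lie inside pieces. Therefore

$$\#\text{requests}\le\operatorname{ex}(F)+p\le\operatorname{ex}(S)+(4d+1)N/K.\tag{2}$$

Each piece contains $O(K^3)$ request ends.

**Step 3: balancing.** We use a standard zero-sum argument.

**Lemma 1.** *Integers in $[-A,A]$ with nonnegative sum, where $A\ge1$, can be partitioned into groups of size at most $2A$, each with nonnegative sum.*

*Proof.* List the integers one at a time. Take a negative one when the running sum is nonnegative, and a positive one otherwise. A positive one is available when needed because the total is nonnegative.

All running sums, including the initial 0, lie in $[-A,A-1]$. Within $2A$ choices, either two running sums coincide or no negative integer is left when one is needed. In the first case, remove the zero-sum run between the two and recurse. In the second, make the listed integers one group and the others singletons. ∎

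Suppose there are at most $R$ requests. Give a piece $P$ the value $(d-2)|P|$ minus its number of request ends. The values have nonnegative sum, so Lemma 1 groups the pieces into *blocks* of $\operatorname{poly}(K)$ slots, each with enough ports for its own request ends.

Arrange each block as a path and concatenate these paths into a line. Assign every request end to a separate port in its block, and join the two ports of each request by a link. After loops and duplicate couplers are dropped, this is a topology $G$ of maximum degree $d$ on the given slots.

Call two slots *near* if a path with at most $r$ line edges and at most three links joins them. For a suitable $r=\operatorname{poly}(K)$, slots at $F$-distance at most 3 are near.

**Lemma 2.** *Any set of disjoint gates on near pairs, SWAPs included, can be executed in depth $\operatorname{poly}(K)$ without changing the contents of the other slots.*

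*Proof.* For each gate, swap one operand along its path, apply the gate, and undo the swaps. This takes $O(r)$ layers. If two paths meet, their starting slots are joined by at most $2r$ line edges and six links. Only $O(r^7)$ slots can be reached from a given slot in this way. Greedy colouring thus splits the gates into $O(r^7)$ classes with disjoint paths. ∎

### 2.3 Scheduling

The shared router is a Beneš network on the pieces. Appendix A.2 proves the following.

**Lemma 3.** *At most $3N/K$ additional requests, $O(1)$ at each piece, suffice to execute any set of disjoint gates on arbitrary slots in depth $\operatorname{poly}(K)\log N$, with all states returned to their slots.*

*Proof of Theorem 1.* Take the solution of the linear program. Let $S=\{e:x_e\le\varepsilon/8\}$, and let each $u$ rank its partners by increasing $\ell_{uv}$. By (1), the partner $v$ of rank $j$ has $\log j\le\ell_{uv}$. By (1) again and $n\le2R$,

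$$\operatorname{ex}(S)\le\frac{B+\varepsilon n/8}{1-\varepsilon/8}\le\Bigl(1-\frac\varepsilon2\Bigr)R.$$

By (2) and the choice of $K$, there are at most $R$ requests, including those of the router. Build $G$ as above.

The schedule proceeds in *steps*. A step is a set of disjoint SWAPs on tree edges, followed by disjoint gates at $F$-distance at most 3. By Lemma 2 it has depth $\operatorname{poly}(K)$. A gate starts as soon as its predecessors have finished, and a one-qubit gate takes one step.

For a gate on $uv\in S$, each operand that is a hub swaps down its tree to the node serving the other operand. The gate is applied, and the hubs swap back. The trees are disjoint, so no hub disturbs another. A walk moves each lender's state on its path to the parent node, and no farther. The two operands are therefore at $F$-distance at most 3 when the gate is applied, whatever other walks are in progress. The gate takes at most $1+2\max(\ell_{uv},\ell_{vu})$ steps.

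After every $\lceil\log n\rceil$ steps, pause and use Lemma 3 to execute all ready gates on pairs outside $S$. Such a gate waits at most $\lceil\log n\rceil$ steps, which is at most $8/\varepsilon$ times its price.

Every gate thus finishes within $8/\varepsilon$ times its price after its predecessors. By induction along chains, there are $O(\Lambda_B(C)/\varepsilon)$ steps. Since $\log N=O(\log n)$, the pauses add depth $\operatorname{poly}(K)$ per step on average. ∎

## 3 Topology Adjustment for Circuits beyond the Link Budget

Once a pair is left to the router, each of its gates costs $\log n$, however slightly the budget was exceeded. A better approach spreads the shortage over many pairs.

**Theorem 2.** *Let $\eta=\max\{0,\operatorname{ex}(H)/R-1\}$ and $0<\varepsilon\le1/2$. A design with overhead at most*

$$c_d\min\{1,\eta+\varepsilon\}\log n+\operatorname{poly}(1/\varepsilon)\log\Delta$$

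*can be computed in randomized polynomial time. The constant $c_d$ depends only on $d$.*

The idea is to find $k$ links that form a cycle together with short connecting paths. We replace them by $k-1$ links, folding the cycle flat. This saves one link and gives every replaced link a short detour. Detours are scheduled with the following result.

**Packet routing theorem** (Leighton, Maggs, and Rao 1994; Leighton, Maggs, and Richa 1999; see also Rothvoß 2013). *Suppose packets have prescribed simple paths of length $O(L)$, and each directed edge lies on $O(L)$ paths. They can be delivered in $O(L)$ steps, with at most one packet crossing each directed edge per step. Apart from packets at their sources or destinations, at most $q$ packets wait at any edge, where $q$ is an absolute constant. The schedule can be found in randomized polynomial time.*

*Proof of Theorem 2.* Fix $\gamma=1/800$, $K_0=84(q+4)$ and $\eta_0=\gamma/(2dK_0)$. If $\eta+\varepsilon>\eta_0$, apply Theorem 1 with parameter $1/2$. Otherwise run Steps 1 and 2 with $S=E(H)$, arbitrary rankings and no router.

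Let $s=\#\text{requests}-\lfloor R\rfloor$. By (2), $s\le(\eta+\varepsilon)R$. If $s\le0$, Step 3 applies, and each layer of $C$ takes $O(\log\Delta)$ steps. So assume $s\ge1$. Set aside any $s$ requests and apply Step 3 to the rest. This uses every port except possibly one.

**Segments and colours.** Cut each block into *segments* of at least $K_0$ and fewer than $2K_0$ consecutive slots. Let $\nu\ge N/(2K_0)$ be the number of segments. The links form a multigraph on the segments, with degrees between $(d-2)K_0-1$ and $2(d-2)K_0$.

Any multigraph splits into two parts in which each degree is within 1 of half its original value. To see this, join the odd-degree vertices to an auxiliary vertex and colour Euler tours alternately. Split $j$ times, where $10\le(d-2)K_0/2^j<20$. The accumulated error is less than 2. We obtain two disjoint sets of links, *blue* and *red*, each with all degrees between 6 and 42.

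A link is *protected* if it represents a tree edge or a pair containing a lender. There are at most $(4d+1)\cdot4dN/K\le\gamma\nu$ protected links. Put

$$\lambda=\log\nu,\qquad L=\Bigl\lceil\frac{s\lambda}{\gamma\nu}\Bigr\rceil=O\bigl(1+(\eta+\varepsilon)\log n\bigr).$$

The choice of $\eta_0$ gives $s\le\gamma\nu/2$, and the choice of $K$ gives $\lambda\ge2$. Hence $1\le L\le\lambda$. Appendix A.3 proves the next lemma.

**Lemma 4 (cycle folding).** *In polynomial time, one can delete unprotected blue and red links, and add new links on ports of the deleted red links, so that $2s$ ports become free. Each deleted link has a detour between its two segments that consists of $O(L)$ surviving blue links and new links. Each link lies on $O(L)$ detours.*

**Wiring the remaining requests.** Give each block a value equal to its free ports minus its ends of set-aside requests. These values have magnitude $\operatorname{poly}(K)$ and nonnegative sum. Group the blocks by Lemma 1, and reorder the line so that each group is consecutive. The set-aside requests now receive links within their groups. Lemma 2 still holds, with a larger $r=\operatorname{poly}(K)$.

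**Executing a layer.** First the hubs walk to their serving nodes. No tree link was deleted, so this takes depth $\operatorname{poly}(K)\log\Delta$. Execute by Lemma 2 all gates except those whose links were deleted.

The remaining gates involve no lender. Their operands therefore sit exactly at the ends of the corresponding $F$-edges, in the blocks that held the deleted links. Odd-even transposition sorting inside the blocks moves each operand to the segment holding its end of the link, in depth $\operatorname{poly}(K)$. A segment receives at most 84 operands.

Send one operand of each gate along its detour, shortened to a simple path, using the packet routing theorem. At most 84 blue or new links meet a segment. Counting initial, delivered, waiting and arriving states, a segment never holds more than $84(q+3)<K_0$ operands. A packet can thus always enter a segment by exchanging places with a state that is not one of these operands.

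Split each routing step into $O(1)$ rounds whose moves use disjoint pairs of segments. Each move takes $O(K_0)$ layers, as in Lemma 2, so the routing takes depth $O(L)$ with a constant independent of $\varepsilon$.

Apply the gates inside the segments and undo all the inserted SWAPs. The layer costs $O(L)+\operatorname{poly}(K)\log\Delta$. ∎

## 4 Evaluation

We evaluate *LineLink* by proof, through three questions. **(RQ1)** How do its guarantees compare with the state of the art? **(RQ2)** Can any designer scale better? **(RQ3)** What changes if tailoring is removed, or if the compiler may do more than insert SWAPs?

### 4.1 Performance Evaluation (RQ1)

Table 1 specializes the results to the setting of *Qtailor*.

| Topology | Interaction graph | Worst-case overhead |
|---|---|---|
| Square grid | arbitrary | $\Theta(\sqrt n)$ |
| Best fixed topology | arbitrary | $\Theta(\log n)$ |
| *Qtailor* | arbitrary | no proved bound |
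| *LineLink* | average degree $\le4-2\varepsilon$ | $\Theta(\log\Delta)$, optimal |
| *LineLink* | average degree 4, $\Delta$ bounded | $O(\log^{1-\beta}n)$ for some $\beta>0$ |
| *LineLink* | average degree $\le4+2\eta$, $16\le\Delta\le n^{o(1)}$ | $\Theta(\eta\log n)$, optimal |

*Table 1: Overhead for $d=4$, $N=n$ and connected $H$, as $n\to\infty$. The parameters $\varepsilon\in(0,1/2]$ and $\eta\in(0,1]$ are fixed. The constants in the last row do not depend on $\eta$.*

The last two rows follow from Theorem 2 with $\varepsilon=(\log n)^{-\beta}$ for small $\beta$, and with $\varepsilon=\eta/2$, respectively.

Below the threshold there is also a guarantee for each circuit. Take *any* degree-$d$ topology and placement, and charge each two-qubit gate the distance between its operands' homes. The choice $\ell_{uv}=\operatorname{dist}(u,v)\log(2d)$ satisfies (1), because $\sum_{i\ge1}d^i(2d)^{-i}=1$. So if $\operatorname{ex}(H)\le(1-\varepsilon)R$ with $\varepsilon$ fixed, the depth of *LineLink* is within a constant factor of the best such distance-weighted critical path.

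The construction also improves the closest classical result. In demand-aware network design, one seeks a degree-$d$ graph on the communicating nodes that minimizes expected path length. Avin, Mondal, and Schmid (2020) proved a conditional-entropy lower bound, and obtained an entropy upper bound with degree $12\bar\delta$, where $\bar\delta$ is the average degree of the demand graph. Figiel et al. (2023) obtained a constant-factor approximation with degree $4\bar\delta+1$.

Let $p_u(v)$ be the fraction of $u$'s demand directed to $v$, and rank partners by it. Section 2.2 then gives

$$\operatorname{dist}_G(u,v)=O\Bigl(1+\log\frac1{p_u(v)}+\log\frac1{p_v(u)}\Bigr).$$

For connected demand graphs, this meets the entropy lower bound within a constant factor whenever $d\ge\bar\delta+\varepsilon$. Our factor depends on $d$ and $\varepsilon$. Lemma 5 below shows that such a bound fails when $\bar\delta$ exceeds $d$ by any constant.

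### 4.2 Evaluation of Circuits for Scaling Up (RQ2)

**Theorem 3.** *Fix $a\ge1$, and let $n\le N\le an$ with $n$ large. Implicit constants depend only on $d$ and $a$.*

*(a) For every $2\le\Delta\le n$, there is a circuit with connected $H$, degrees at most $\Delta$ and $\operatorname{ex}(H)\le R/4$ on which every design has overhead $\Omega(\log\Delta)$.*

*(b) For every $0<\eta\le1$, there is a connected $H$ with degrees at most $\Delta_0=\lceil4da\rceil$ and $\operatorname{ex}(H)\le(1+\eta)R$ that has the following property. Form a round of at most $\Delta_0+1$ layers with one gate on each edge of $H$, and repeat it any number $\rho\ge1$ of times. Every design for this circuit has overhead $\Omega(\eta\log n)$.*

*Proof of (a).* We adapt the entropy argument of Herbert (2020). Let $h$ be the largest even integer at most $\min(\Delta,\sqrt n/2)$. The claim is trivial if $h<4$.

Apply $t$ layers of perfect matchings to $h$ of the qubits. Follow them by two layers along a Hamiltonian path that visits those qubits first. The interaction graph is connected, has degrees at most $h$, and has excess at most $h^2/2\le R/4$. There are $2^{\Omega(th\log h)}$ such circuits.

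A design of depth $T$ determines the circuit through the topology, the placement, and the action of each of the $h$ states in each layer. An action is to idle, to swap with a neighbour, or to interact with a neighbour. This description takes $O(N\log N+hT)$ bits. For large $t$, some circuit therefore needs $T=\Omega(t\log h)$, and $\log h=\Omega(\log\Delta)$. ∎

For (b), we must allow the topology to depend on $H$ and the qubits to advance at different speeds. On $V(G)\times\mathbb Z$, define distance as the distance in $G$ plus the difference in the second coordinate.

**Lemma 5.** *There is a connected $H$ with $m=n+\lfloor(1+\eta)R\rfloor$ edges and degrees at most $\Delta_0$ such that the following holds. For every connected degree-$d$ topology $G$ on at most $N$ slots and every injection $z:V(H)\to V(G)\times\mathbb Z$,*

$$W:=\sum_{uv\in E(H)}\operatorname{dist}(z_u,z_v)\ge\Omega(\eta n\log n)-O(n).$$

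*Proof.* We first count candidates for $H$. Start with a Hamiltonian path and add $m-n+1$ edges, one at a time, between vertices of degree below $\Delta_0$. Since $m\le dan$, at least $n/2$ such vertices always remain. Each new edge thus has at least $n^2/10$ choices. A graph arises in at most $2^{m+1}(m-n+1)!$ ways, so the number of candidates is at least

$$\frac{n!\,(n^2/10)^{m-n+1}}{2^{m+1}(m-n+1)!}=2^{\,m\log n-O(n)}.$$

Given $G$ and $z$, we can describe $H$ in three parts.

1. Describe $G$ up to isomorphism. An ordered spanning tree takes $O(N)$ bits and numbers the slots. At most $R+1$ edges remain. List how many start at each slot, and then their other ends. The total is $R\log n+O(n)$ bits.
2. Describe a labelled rooted spanning tree of $H$ and the slot of its root, in $n\log n+O(n)$ bits. Translate the second coordinate so that it is 0 at the root.
3. For each edge of $H$, give a shortest walk between the images of its ends, grouping the walks by starting vertex. Each move has at most $d+2$ options, so this takes $O(W+n)$ bits.

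The walks for tree edges determine $z$. Since $z$ is injective, the other walks determine the remaining edges. Hence some candidate satisfies

$$(n+R)\log n+O(W+n)\ge m\log n-O(n)$$

for all $G$ and $z$. Finally, $m-n-R\ge\eta R-1$ and $R\ge n/2$. ∎

*Proof of (b).* Take $H$ from Lemma 5. Vizing's theorem provides the round, and $D\le(\Delta_0+1)\rho$. Consider a design of depth $T$. Since $H$ is connected, all logical states lie in one component of the topology.

Let $t_u^j$ be the layer in which $u$ completes round $j$, with $t_u^0=0$. For some $j$, the durations $\tau_u=t_u^j-t_u^{j-1}$ sum to at most $nT/\rho$. Let $z_u$ be the slot of $u$ after layer $t_u^{j-1}$, paired with that layer number. This map is injective.

Partners $u,v$ are adjacent at some time that lies in both of their intervals, and a state moves at most one edge per layer. Thus $\operatorname{dist}(z_u,z_v)\le3(\tau_u+\tau_v)$, and $W\le3\Delta_0nT/\rho$. Lemma 5 gives $T/\rho\ge\Omega(\eta\log n)-O(1)$. The trivial bound $T\ge D$ absorbs the additive constant. ∎

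### 4.3 Ablation Study (RQ3)

**Removing tailoring.** If $G$ is fixed before $H$, the first part of the description in Lemma 5 is unnecessary. Repeat the proof with $m=\lfloor3n/2\rfloor$. It shows that every fixed degree-4 topology on $O(n)$ qubits has overhead $\Omega(\log n)$ on some circuit whose interaction graph is connected, has bounded degree, and has average degree at most 3.

On that circuit, Theorem 1 gives overhead $O(1)$ with no spare qubits. The relative reduction in depth is $1-O(1/\log n)$. A gain of larger order is impossible, since a fixed topology achieves overhead $O(\log n)$.

**Allowing resynthesis.** In Theorem 3(b), take $\rho=1$ and let every gate be a controlled-$Z$. Allow any circuit of $T$ layers of one- and two-qubit unitaries on any degree-$d$ topology with at most $N$ slots. Its spare qubits start in $|0\rangle$, and its input and output placements are arbitrary. Require only that the logical output be within trace distance $1/3$ of the ideal output for every input.

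For an edge $uv$, prepare $u$ in $|+\rangle$ and the other qubits in $|0\rangle$. Changing $u$ to $|-\rangle$, or changing $v$ to $|1\rangle$, makes the ideal output on $u$ orthogonal to what it was. Both input slots must therefore lie within distance $T$ of the output slot of $u$.

Apply Lemma 5 to the input placement, with second coordinate 0. It has $W\le2Tm$, so $T=\Omega(\eta\log n)$. The threshold is therefore not an artifact of SWAP insertion.

## 5 Discussion and Conclusion

We have determined the worst-case benefit of algorithm-centric topology design, up to constant factors, on both sides of a sharp threshold. 1) Below it, *LineLink* removes the dependence of the overhead on the number of qubits. 2) Above it, the overhead grows in proportion to the shortage of links, and cycle folding attains the optimal order. 3) The threshold $\operatorname{ex}(H)=(d-2)N/2$ tells a designer how many qubits or ports a family of circuits needs.

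The results have limits. The constants are large and unoptimized, so we make no claim about the small benchmarks on which *Qtailor* was measured. Like the design problem that *Qtailor*'s agent solves, our model constrains degree and does not constrain wire length or crossings. The lower bounds do not cover teleportation with classical feed-forward.

Optimality is also in the worst case, and particular circuits can beat $\Lambda_B$. The quantum Fourier transform has a linear-depth schedule on a line (Fowler, Devitt, and Hollenberg 2004). Such schedules remain available, because our topology contains a line through all its slots. The optimal overhead exactly at the threshold remains open.

## Appendix

### A.1 Related Work

**Fixed topologies.** Beals et al. (2013) emulate arbitrary circuits with sorting networks. Brierley (2017) obtains logarithmic overhead at degree 4 with one ancilla per qubit. Herbert (2020) removes the ancillas and proves a logarithmic lower bound. Yuan and Zhang (2025) characterize the worst-case overhead of each fixed topology by its routing number. Counting lower bounds for universal classical networks appear in Meyer auf der Heide, Storch, and Wanka (1997).

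**Tailored topologies.** Li, Ding, and Xie (2020) and Lin et al. (2022) optimize application-specific architectures, and *Qtailor* does so by reinforcement learning. These works evaluate their methods on benchmarks. We know of no earlier matching depth bounds for this problem.

**Sources of our techniques.** Entropy-shaped trees on borrowed low-degree nodes are due to Avin, Mondal, and Schmid (2020), and were refined by Figiel et al. (2023). The latter also use counting to separate tailored from universal networks. These papers bound path lengths and do not schedule SWAPs.

Counting the edges left after contracting connected pieces follows the theory of cost (Gaboriau 2000; Elek 2007). The first phase of Lemma 4 is a load-limited greedy spanner (Althöfer et al. 1993). Its second phase finds cycles by the Moore bound, as in short cycle decompositions (Chu et al. 2018). The router and odd-even sorting are classical (Beneš 1965; Leighton 1992).

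Our contributions are the sharp threshold, the ancilla-free per-circuit depth bound that reaches it, and the tight linear law above it.

### A.2 Implementation Details

**The linear program.** Replace each $\ell_{uv}$ in an optimal solution by $\min\{\lceil\ell_{uv}\rceil+1,\lceil\log n\rceil+1\}$. This preserves (1) and multiplies each price by at most 5.

We may therefore restrict $\ell$ to $[0,\lceil\log n\rceil+1]$ and replace $2^{-\ell}$ by its linear interpolation between consecutive integers. The interpolation is convex and at least $2^{-\ell}$, so solutions still satisfy (1). Chain prices are bounded using one finishing-time variable per gate. A violated constraint for a set $U$ can be found by a minimum cut. The resulting linear program is solvable in polynomial time.

**Proof of Lemma 3.** If $p=1$, all slots are near. Otherwise choose $k$ with $2^k\le p<2^{k+1}$. Name $2^k$ pieces $P_w$, for $w\in\{0,1\}^k$, and select two slots $a_w,b_w$ in each. Let $\sigma w$ be the cyclic shift of $w$, and let $w'$ be $w$ with its last bit flipped.

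Add requests from $P_w$ to $P_{\sigma w}$ and to $P_{w'}$, and from each unnamed piece to a distinct named piece. There are at most $3p$ requests. A named piece together with the piece attached to it, if any, forms a *district* of $O(K^2)$ slots.

Gates inside a district are near. Split the other gates greedily into $O(K^2)$ batches, each with at most one operand in every district. For one batch, swap each operand into the slot $a_w$ of its district.

By Beneš's theorem, every permutation of $\{0,1\}^k$ is a product of $2k-1$ efficiently computable stages. Each stage exchanges some pairs that differ in one specified bit, in the order $1,2,\dots,k,\dots,2,1$. Exchanges in the last bit are near SWAPs between $a_w$ and $a_{w'}$. To shift the bits, swap every $a_w$ with $b_{\sigma w}$, and then every $b_w$ with $a_w$. The reverse sequence shifts them back.

Thus $O(k)$ applications of Lemma 2 bring the operands of each gate to a pair $a_w,a_{w'}$. Apply the gates and undo the SWAPs. ∎

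### A.3 More Details of Cycle Folding

We prove Lemma 4 in the multigraph on the segments. Each operation below frees two ports, and we stop after $s$ operations. The *load* of a blue link is the number of operations that have used it in a path. A blue link is *live* if it has been kept in Phase 1 and has load less than $L$. Only live links are used, so no load exceeds $L$.

**Phase 1.** Scan the unprotected blue links. If the ends of the current link are joined by a path of at most $2L$ live links, delete it and use that path as its detour. A loop is deleted with the empty path. Otherwise keep the link.

If the scan finishes, the live links contain no cycle of length at most $2L+1$. Indeed, loads only increase, so the last-scanned link of such a cycle would have been deleted.

**Phase 2.** We show that another operation is available whenever fewer than $s$ have been performed. Inductively, each operation adds total load at most $16\lambda$ and deletes at most $4\lambda/L$ red links. Phase 1 satisfies these bounds.

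*Most segments survive.* Since $s\lambda\le\gamma\nu L$, at most $16\gamma\nu$ blue links have load $L$. Adding the protected and deleted ones, at most $18\gamma\nu$ blue links are not live.

Repeatedly discard a segment that has at most two live links to remaining segments. Call what remains the *core*, and let $U$ be the discarded set. At least $3|U|$ blue links touch $U$, and at most $2|U|$ of them are live. Hence $|U|\le18\gamma\nu$.

There were at least $3\nu$ red links. At most $\gamma\nu$ are protected, at most $4\gamma\nu$ have been deleted, and at most $42\cdot18\gamma\nu$ touch $U$. Since $761\gamma<1$, at least $2\nu$ unprotected red links remain with both ends in the core.

*A short red cycle exists.* In the live links, the core has minimum degree at least 3 and girth greater than $2L+1$. Each ball of radius $L$ therefore contains at least $2^L$ segments.

Choose a maximal set of centres at pairwise distance greater than $2L$. Assign each core segment to its nearest centre, breaking ties by a fixed order. The resulting *cells* are connected and have radius at most $2L$. Each contains the radius-$L$ ball around its centre, so there are at most $\nu/2^L$ cells.

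Contract the cells and consider the remaining unprotected red links. A loop or a parallel pair is a cycle of length at most 2. Otherwise the graph is simple and has at least $2^{L+1}$ times as many edges as vertices, so it has a subgraph of minimum degree at least $2^{L+1}$. If that subgraph had no cycle of length at most $2\lceil\lambda/L\rceil$, a ball of radius $\lceil\lambda/L\rceil$ would contain more than $\nu$ vertices. In all cases there is a cycle through distinct cells $X_1,\dots,X_k$, with $k\le4\lambda/L$.

*Folding.* Each $X_i$ contains two ends of the cycle's red links. Join their segments by a *connector*, a path of at most $4L$ live links inside $X_i$. This adds total load at most $4Lk\le16\lambda$.

Delete the $k$ red links. On their ports, install $k-1$ new links that join the cells in the order

$$X_1,\ X_k,\ X_2,\ X_{k-1},\ X_3,\ \dots$$

Each cell needs at most its own two ports, and two ports are freed in total.

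Cells that were consecutive on the cycle are at most two places apart in this order. Each deleted link therefore has a detour of at most two new links and three connectors, of length at most $12L+2$. Each connector or new link lies on at most five of these detours.

This completes the operation within the inductive bounds. Kept blue links and new links are never deleted, so all earlier detours remain valid. At the end, every link lies on at most $5L$ detours. ∎
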